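\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Cantor}{2^\omega}
\newcommand{\OneGEN}{1\text{-}\mathsf{GEN}}
\newcommand{\FIP}{\mathsf{FIP}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\cat}{{}^\frown}
\newcommand{\W}{\mathrm W}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Left-c.e.\ outputs and FIP]{An Elementary Proof That 1-Genericity\\
Is Not Weihrauch Reducible to FIP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short, self-contained proof of Cintioli's theorem
that no Turing functional turns every solution of a computable instance
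of the finite intersection principle (FIP) into a Cohen $1$-generic
real. More strongly, a functional that outputs a real on every solution
must output a left-c.e.\ real on some solution. The argument consists of
one splitting dichotomy and the rightmost path through a c.e.\ tree. It
does not use the theorems of Hirschfeldt--Jockusch--Schupp and of Kumabe
on which the original proof rests.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{finite intersection principle} (FIP) states that a countable
family of subsets of $\N$, not all empty, has a subfamily that is maximal
with the finite intersection property. Dzhafarov and Mummert~\cite{DM}
began the study of its effective content. The degrees that solve all
computable instances are exactly those that compute a $1$-generic. This
was shown for $\Delta^0_2$ degrees by Diamondstone, Downey, Greenberg,
and Turetsky~\cite{DDGT}, and in general by Cholak, Downey, and
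Igusa~\cite{CDI}, whose extraction of the generic is nonuniform.
Dzhafarov and Mummert~\cite[Question~9.10.25]{DMbook} asked whether there
is a Weihrauch reduction, and Cintioli~\cite{Cintioli} proved that there
is none.

A real $G\in\Cantor$ is \emph{$1$-generic} if, for each c.e.\ set $U$ of
binary strings, some prefix of $G$ either lies in $U$ or has no extension
in $U$. A \emph{nontrivial computable family} is a uniformly computable
sequence $\mathcal A=(A_i)_{i\in\N}$ of subsets of $\N$, not all empty.
A set $S$ of indices is \emph{centered} if
$\bigcap_{i\in F}A_i\ne\varnothing$ for all nonempty finite
$F\subseteq S$. A \emph{solution} of $\mathcal A$ is a sequence
$J\in\omega^\omega$ whose range is a maximal centered set; it may list
that set in any order and with repetitions.

\begin{theorem}[{Cintioli~\cite[Theorem~1]{Cintioli}}]\label{thm:main}
Let $\mathcal A$ be a nontrivial computable family. There is no Turing
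functional $\Phi$ such that $\Phi^J$ is total and $1$-generic for every
solution $J$ of $\mathcal A$.
\end{theorem}

The separation $\OneGEN\nleq_{\W}\FIP$ follows, as recalled in
Section~\ref{sec:weihrauch}.

The proof in~\cite{Cintioli} starts from a $1$-generic that computes no
perfect tree of $1$-generics. Its existence is a theorem of Hirschfeldt,
Jockusch, and Schupp~\cite[Theorem~7.23]{HJS}, which depends in turn on
Kumabe's $1$-generic degree with a strong minimal cover~\cite{Kumabe}.
That proof also needs a parametrization of centered sets by reals, a
perfect tree of outputs, and a genericity argument that transfers local
constancy between maximal sets. We use none of these. Instead we prove
the following stronger statement directly from the definitions. Recall
that a real is \emph{left-c.e.}\ if the binary strings that branch off
to its left form a c.e.\ set.

\begin{theorem}\label{thm:left}
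Let $\mathcal A$ be a nontrivial computable family, and let $\Phi$ be a
Turing functional with $\Phi^J\in\Cantor$ for every solution $J$. Then
$\Phi^J$ is left-c.e.\ for some solution $J$.
\end{theorem}

The main idea is to decide each index $i$ at a splitting of $\Phi$. We
follow the left side of the splitting, and change to the right side if
we discover that $i$ can be added to it. Then the output only ever moves
to the right. If splittings run out, some output is computable.

The division into cases according to the existence of splittings goes
back to Spector~\cite{Spector}, and deciding the indices one at a time is
the usual $\varnothing'$-computable construction of a solution (see the
introduction of~\cite{CDI}). Splittings whose two sides lie in a common
centered set, and the padding of a string by further indices, appear
in~\cite{Cintioli}. Our Lemma~\ref{lem:computable} is a variant of
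Lemma~3 of that paper, proved here in full by the same method. The new
step is Lemma~\ref{lem:left}.

\section{Centered strings and splittings}\label{sec:strings}

Throughout Sections~\ref{sec:strings}--\ref{sec:left}, fix $\mathcal A$
and $\Phi$ as in Theorem~\ref{thm:left}. Call a string
$\sigma\in\omega^{<\omega}$ \emph{centered} if its range is centered.
This is a c.e.\ property. We need one fact about solutions:
\begin{equation}\label{eq:extend}
\text{if $S\supseteq\ran(\sigma)$ is centered, then some solution
$J\succ\sigma$ has $S\subseteq\ran(J)$.}
\end{equation}
To see this, enlarge $S$ to a maximal centered set by examining the
indices in turn. The result is nonempty, since some $A_i$ is nonempty,
so it can be listed after $\sigma$, with repetitions if necessary.

The \emph{output} $\Phi^\sigma$ of a string $\sigma$ is the longest
binary string of length at most $|\sigma|$ each of whose bits is computed
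by $\Phi$ from the finite oracle $\sigma$ within $|\sigma|$ steps. The
map $\sigma\mapsto\Phi^\sigma$ is computable and monotone, and
$\Phi^J=\bigcup_n\Phi^{J\restr n}$ for every solution $J$.

For finite or infinite binary sequences, write $x<_Ly$ if
$w\cat0\preceq x$ and $w\cat1\preceq y$ for some string $w$. This
relation is transitive and persists when $x$ or $y$ is extended. Two
sequences are incompatible exactly when one is $<_L$ the other. A real
$G$ is left-c.e.\ if $\{u\in2^{<\omega}:u<_LG\}$ is c.e.; in particular,
computable reals are left-c.e.

A \emph{centered splitting above $\sigma$} is a pair $(\lambda,\rho)$ of
extensions of $\sigma$ such that
\[
\lambda\cat\rho\text{ is centered}
\qquad\text{and}\qquad
\Phi^\lambda<_L\Phi^\rho .
\]
This is a c.e.\ relation of $\sigma,\lambda,\rho$.

\section{Absence of splittings and computable output}

When there is no centered splitting above a string, a computable search
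predicts the output on a suitable solution.

\begin{lemma}\label{lem:computable}
If some centered string $\sigma$ has no centered splitting above it,
then $\Phi^J$ is computable for some solution $J$.
\end{lemma}

\begin{proof}
By \eqref{eq:extend}, every centered string begins a solution, and so has
centered extensions with arbitrarily long outputs. By searching, we can
therefore compute centered strings
$\sigma=\tau_0\preceq\tau_1\preceq\cdots$ with $|\Phi^{\tau_n}|\ge n$.
The real $G=\bigcup_n\Phi^{\tau_n}$ is computable.

The set $\bigcup_n\ran(\tau_n)$ is centered, so by \eqref{eq:extend} it
lies in the range of a solution $J\succ\sigma$. For $n\ge|\sigma|$, the
strings $\tau_n$ and $J\restr n$ extend $\sigma$ and take their values in
the centered set $\ran(J)$. They do not form a centered splitting in
either order, so their outputs are compatible. Hence $\Phi^J=G$.
\end{proof}

\section{From splittings to a left-c.e.\ output}\label{sec:left}

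When centered splittings are always available, they generate a c.e.\
tree whose rightmost path is a solution.

\begin{lemma}\label{lem:left}
If every centered string has a centered splitting above it, then
$\Phi^J$ is left-c.e.\ for some solution $J$.
\end{lemma}

\begin{proof}
Define a tree of centered strings, with the empty string as its only
node of level $0$. Given a node $\sigma$ of level $i$, let
$(\lambda,\rho)$ be the first centered splitting above $\sigma$ found by
a fixed search. The children of $\sigma$, which have level $i+1$, are
\begin{itemize}
\item the \emph{left child} $\lambda\cat\rho$, which is always present;
\item the \emph{right child} $\rho\cat i$, which is present if and only
if it is centered.
\end{itemize}
The set $T$ of all nodes is c.e. Each child properly extends its parent;
for the left child, note that $\rho$ is nonempty because $\Phi^\rho$ is.

Let $\sigma_0$ be the root. Let $\sigma_{i+1}$ be the right child of
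$\sigma_i$ if that is present, and the left child otherwise. Put
$J=\bigcup_i\sigma_i$.

We first check that $J$ is a solution. Its range is centered because
every $\sigma_i$ is. Suppose that $i\notin\ran(J)$, and let
$(\lambda,\rho)$ be the splitting chosen above $\sigma_i$. Then
$\sigma_{i+1}$ is the left child $\lambda\cat\rho$, so $\rho\cat i$ is
not centered, while $\ran(\rho)\subseteq\ran(J)$. Thus
$\ran(J)\cup\{i\}$ is not centered, which proves maximality.

Now let $G=\Phi^J=\bigcup_i\Phi^{\sigma_i}$. A node $\tau$ that is not
one of the $\sigma_i$ leaves the path at a node with two children. So,
for the splitting $(\lambda,\rho)$ chosen at that node, $\tau$ extends
the left child $\lambda\cat\rho$ and $J$ extends the right child, and
hence $\rho$. Since $\Phi^\lambda<_L\Phi^\rho$, we get $\Phi^\tau<_LG$.
Consequently, the output of every node is either a prefix of $G$ or
$<_LG$. It follows that, for every binary string $u$,
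\[
u<_LG\iff(\exists\tau\in T)\ u<_L\Phi^\tau ,
\]
where for the forward direction we take $\tau=\sigma_i$ with $i$ large.
The condition on the right is c.e., so $G$ is left-c.e.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorems~\ref{thm:left} and~\ref{thm:main}]
One of Lemmas~\ref{lem:computable} and~\ref{lem:left} applies, and this
proves Theorem~\ref{thm:left}.

Theorem~\ref{thm:main} now follows from the well-known fact that a
left-c.e.\ real $G$ is not $1$-generic. Indeed, if $G$ has infinitely
many $1$'s, let $U=\{u:u<_LG\}$. Otherwise $G$ is computable, and we let
$U=\{(G\restr n)\cat1:G(n)=0\}$. In both cases $U$ is c.e., no prefix of
$G$ lies in $U$, and every prefix of $G$ has an extension in $U$.
\end{proof}

\section{Consequence for Weihrauch reducibility}\label{sec:weihrauch}

The problem $\OneGEN$ takes an oracle $X$ and asks for a real
$1$-generic relative to $X$. The problem $\FIP$ takes a nontrivial family
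and asks for a sequence listing a maximal subfamily with the finite
intersection property. The separation is deduced as in~\cite{Cintioli}.

\begin{corollary}
$\OneGEN\nleq_{\W}\FIP$.
\end{corollary}

\begin{proof}
Let $\Delta$ and $\Psi$ be the forward and backward functionals of a
reduction. Then $\mathcal A=\Delta(\varnothing)$ is a nontrivial
computable family. For each solution $J$ of $\mathcal A$, the sequence
$(A_{J(n)})_{n\in\N}$ is a correct answer to this instance of $\FIP$,
and it is computable from $J$ uniformly. So
$\Phi^J=\Psi\bigl(\varnothing,(A_{J(n)})_{n\in\N}\bigr)$ is $1$-generic
for every solution $J$, contrary to Theorem~\ref{thm:main}.
\end{proof}

\section{Representations and sharpness}

The finite intersection property is sometimes imposed only on
collections of two or more distinct sets. Our solutions remain maximal
under that convention. If $A_k$ is not among the sets listed by a
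solution $J$, then $k\notin\ran(J)$. Hence
$A_k\cap\bigcap_{i\in F}A_i=\varnothing$ for some nonempty finite
$F\subseteq\ran(J)$, and this intersection involves at least two distinct
sets.

In Theorem~\ref{thm:left}, ``left-c.e.''\ cannot be improved to
``computable''. Dzhafarov and Mummert~\cite{DM} constructed a nontrivial
computable family with no computable solution. For that family, the
functional sending $J$ to the characteristic function of its graph has
no computable output on a solution.

\end{document}
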